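# Hodge moduli spaces for reductive groups via the adjoint Harder–Narasimhan filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandez Herrero and Zhang constructed a moduli space and a Θ-stratification for $G$-bundles with meromorphic $t$-connections on a family of curves, in residue characteristics $0$ or $p>2h-2$. We give a short proof under the same hypotheses. We show directly that the Harder–Narasimhan filtration of the adjoint bundle comes from a parabolic reduction. Both parts of the theorem then reduce to statements about vector bundles.

## 1. Introduction

### The theorem

Let $S$ be a connected Noetherian scheme and $C\to S$ a smooth projective family of geometrically connected curves. Let $D\subset C$ be a relative effective Cartier divisor, possibly empty or nonreduced, and put $\Omega=\Omega^1_{C/S}$.

Let $G$ be a smooth affine $S$-group, $Y$ an $S$-scheme and $t\in\mathcal O(Y)$. A *$t$-connection* on a $G$-bundle $E$ over $C_Y$ is given in étale local trivializations by $\nabla=t\,d+A$, with $A\in\operatorname{Lie}G\otimes\Omega(D)$. A change of trivialization acts by
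$$g\cdot A=\operatorname{Ad}(g)A-t\,dg\,g^{-1}.$$
The triples $(t,E,\nabla)$ form a stack $\mathcal X_G$ over $\mathbb A^1_S$.

From now on $G$ is reductive, and $h$ is the largest Coxeter number of a simple factor ($h=1$ for a torus). We assume throughout the low height condition of [HZ]:

**(LH)** Every residue characteristic of $S$ is $0$ or greater than $2h-2$.

**Theorem A** ([HZ, Theorem 1]).

*(a) The semistable objects of degree $d\in\pi_1(G)$ form an open substack $\mathcal X^{ss}_{G,d}$. It has an adequate moduli space $M_d$, quasi-projective over $\mathbb A^1_S$.*

*(b) If $G$ is split, $\mathcal X_G$ has a well-ordered Θ-stratification whose open stratum is the semistable locus. Each other stratum consists of the objects whose canonical parabolic reduction has a given numerical type.*

We also prove the precise form of (b) given in [HZ]: for every Weyl-invariant rational norm, the numerical invariant of the determinant line bundle defines a Θ-stratification.

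For nonsplit $G$, we read $d$ as a section of the étale sheaf $\pi_1(G)$. This case is treated in [HZ] by étale localization on $S$. We obtain $M_d$ for every $G$, and it is quasi-projective étale locally on $S$. It is globally quasi-projective when the torus $G_{ab}=G/G_{der}$ splits over a finite étale cover, for example when $G$ is split or semisimple, or $S$ is normal. Some such proviso is necessary (see the end of §4).

### Previous work

The case $G=\mathrm{GL}_n$ of (a) is due to Simpson [Si] and Langer [L]. It is an input both in [HZ] and here. Low height representations preserve semistability by Ilangovan–Mehta–Parameswaran [IMP], and by Balaji–Parameswaran [BP] for Higgs bundles.

For bundles without connection in characteristic $0$, Atiyah and Bott [AB] read off the canonical reduction from the adjoint bundle. Mehta and Subramanian extended this to large characteristic; [Me, Theorem 2.6] states it for $p>2\dim G$. See also [BH].

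The only proof of Theorem A that I know is that of [HZ]. For (a), it extends [BP], using the Kirwan stratification of an affine cone and a theory of affine schemes with connections. For (b), it takes three further steps:

- It proves monotonicity, using affine Grassmannians, and Harder–Narasimhan boundedness.
- It applies Halpern-Leistner's existence theorem to get a weak Θ-stratification.
- It upgrades this to a Θ-stratification by deformation theory and a version of Behrend's conjecture, using Serre's semisimplicity theorem.

### What is new

We use none of that machinery. Our starting point is Theorem B in §3, which says that the whole Harder–Narasimhan (HN) filtration of the adjoint bundle, including its slopes, comes from $G$. This statement could be deduced from the final results of [HZ]. The new points are its direct proof, which rests on one elementary lemma, and the deduction of Theorem A from it.

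Theorem A is proved in §§2–5. In §6 we also give short proofs of the properness and smoothness theorems of [HZ].

Several ideas are borrowed. Lemma 2 reproves what we need of the instability theory of Kempf [Ke], Kirwan, Ness and Ramanan–Ramanathan [RR]. Exponentiating infinitesimal stabilizers is an idea of [IMP]. Comparing filtrations through an extremal property follows Totaro [To] and Cornut [Cor]. The Quot scheme argument follows Shatz, Nitsure and [GN], and §4 follows the outline of [HZ].

### Tools

We use textbook facts on reductive groups, $\mathrm{Bun}_G$, Quot schemes, étale cohomology and HN filtrations of vector bundles. We also use the Hilbert–Mumford criterion and the following results.

**(F1)** If $X\to C_Y$ is affine of finite presentation, its functor of sections is affine of finite presentation over $Y$. If $X\to C_Y$ is a closed immersion, this functor is a closed subscheme of $Y$. (See for example [HR, Theorem 2.3].) In particular $\mathcal X_G\to\mathrm{Bun}_G\times\mathbb A^1$ is affine of finite type. So $\mathcal X_G$ is algebraic, locally of finite type, with affine diagonal.

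**(F2)** ([Si]; [L, Theorem 1.1 and its proof].) Semistability is open in $\mathcal X_{\mathrm{GL}_n}$. The stack $\mathcal X^{ss}_{\mathrm{GL}_n,d}$ is of finite type and has an adequate moduli space, a GIT quotient, which is quasi-projective over $\mathbb A^1_S$.

**(F3)** ([A, §4 and Main Theorem].) Quasi-compact quasi-separated morphisms with exact quasi-coherent pushforward are adequately affine. Adequately affine morphisms are stable under composition, and under base change when the target is a scheme. If $\varphi:\mathcal Y\to M$ is adequately affine and $M$ is a scheme, then $\operatorname{Spec}_M\varphi_*\mathcal O$ is an adequate moduli space for $\mathcal Y$. It is of finite type over $S$ if $\mathcal Y$ is. Adequate moduli spaces are universal for maps to schemes, and are compatible with flat base change and descent.

## 2. Filtrations and reductions

In §§2–3, $C$ is a curve over an algebraically closed field $k$.

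### Vector bundles

Let $V$ be a vector bundle of rank $N$ and degree $0$ with a $t$-connection. A *filtration* $F$ consists of rational weights $b=(b_1\ge\dots\ge b_N)$ with sum $0$, together with nested $\nabla$-stable subsheaves $F_j$ of rank $j$, one for each $j$ with $b_j>b_{j+1}$. Put
$$\deg F=\sum_j(b_j-b_{j+1})\deg F_j .$$

Let $H$ be the HN filtration of $(V,\nabla)$. Its weights $a=(a_1\ge\dots\ge a_N)$ are the slopes of its graded pieces, repeated according to rank. Recall that a $\nabla$-stable subsheaf of rank $j$ has degree at most $a_1+\dots+a_j$. If $a_j>a_{j+1}$, equality holds exactly for $H_j$, and $\operatorname{Hom}_\nabla(H_j,V/H_j)=0$.

We use the standard inner product on $\mathbb Q^N$.

**Lemma 1.** *We have $\deg F\le(a,b)$. If $b$ is a positive multiple of $a$, equality holds if and only if $F_j=H_j$ for all $j$. Consequently*
$$2\deg F-|b|^2\le|a|^2,\quad\text{with equality if and only if }F=H\text{ (weights included).}\tag{1}$$

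*Proof.* Summation by parts gives
$$\deg F\le\sum_j(b_j-b_{j+1})(a_1+\dots+a_j)=(a,b),$$
with the stated equality case. For (1), use $2(a,b)-|b|^2=|a|^2-|a-b|^2$. ∎

### Principal bundles

Fix a maximal torus $T\subset G$ and a set of positive roots. Put $\mathfrak g=\operatorname{Lie}G_{ad}$, $N=\dim\mathfrak g$ and $\mathfrak a=X_*(T_{ad})_{\mathbb Q}$. We identify $\mathfrak a$ with its dual by the inner product
$$(\lambda,\eta)=\sum_{\alpha\text{ root}}\alpha(\lambda)\alpha(\eta).$$

An element $\lambda\in\mathfrak a$ defines a grading $\mathfrak g=\bigoplus_\beta\mathfrak g_\beta$ and a parabolic subgroup $P=P_\lambda$, with Levi subgroup $L$ the centralizer of $\lambda$. The rational characters of $P/Z(G)$ form a subspace $\mathfrak a_P\subset\mathfrak a$. It contains $\lambda$, which corresponds to the character $\sum_\beta\beta\det\mathfrak g_\beta$.

The *numerical type* of a $P$-bundle $E_P$ consists of $P$ and the function $\chi\mapsto\deg E_P(\chi)$ on characters of $P$. Define $\delta(E_P)\in\mathfrak a_P$ by
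$$\deg E_P(\chi)=(\delta(E_P),\chi)\qquad(\chi\in\mathfrak a_P).$$

A reduction $E_P$ of $E$ is *compatible* with $\nabla$ if $A\in\operatorname{Lie}P\otimes\Omega(D)$ in trivializations of $E_P$. A *weighted reduction* $(E_P,\lambda)$ is a dominant $\lambda\in\mathfrak a$ with a compatible reduction to $P=P_\lambda$. As in [HZ], $(E,\nabla)$ is *semistable* if $\deg E_P(\lambda)\le0$ for all weighted reductions.

The adjoint bundle $V=E(\mathfrak g)$ has degree $0$. A weighted reduction gives a filtration $F$ of $V$ by the subbundles $E_P(\mathfrak g_{\ge\beta})$. Its weights $b$ are the eigenvalues of $\lambda$ on $\mathfrak g$, and
$$|b|=|\lambda|,\qquad\deg F=\deg E_P(\lambda).\tag{2}$$

The map $G_{ad}\to\mathrm{GL}(\mathfrak g)$ is a closed immersion over any base [Con, Proposition 5.3.5]. So $P_\lambda$ is the scheme-theoretic stabilizer of the flag $(\mathfrak g_{\ge\beta})$. This has the following consequences, also in families.

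**(P)** The scheme $G/P_\lambda$ is closed in a flag scheme of $\mathfrak g$. A reduction is compatible with $\nabla$ if and only if its flag is $\nabla$-stable. A weighted reduction is determined by its filtration.

## 3. The Harder–Narasimhan filtration of the adjoint bundle

For the next lemma let $G=G_{ad}$, over an algebraically closed field $K$ of characteristic $0$ or $p>2h-2$. Let
$$W=\bigotimes_j\Big(\bigwedge\nolimits^j\mathfrak g\Big)^{\otimes n_j}.$$
A *Plücker vector* is a nonzero vector in the cone over the Plücker–Segre embedding $\prod_{n_j>0}\mathrm{Gr}(j,\mathfrak g)\hookrightarrow\mathbb P(W)$.

For $v\in W$, let $\Pi(v)\subset\mathfrak a_{\mathbb R}$ be the convex hull of the $T$-weights occurring in $v$. Given $\lambda\in\mathfrak a$, let $W_\ge$ be the sum of the weight spaces with $(\chi,\lambda)\ge|\lambda|^2$, and let $W_=$ be the sum of those with equality. Then $W_\ge$ is a module for $P=P_\lambda$, and $W_=$ is a quotient of it on which $P$ acts through $L$. Define the closed subscheme
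$$Z_\lambda(v)=\{gP:\ g^{-1}v\in W_\ge\}\subset G/P.$$

**Lemma 2.** *Let $v$ be a Plücker vector. After replacing $v$ by a $G(K)$-translate, there is a dominant $\lambda\in\mathfrak a$ such that $v\in W_\ge$ and:*

*(i) the component $v_0$ of $v$ in $W_=$ satisfies $\lambda\in\Pi(lv_0)$ for all $l\in L(K)$;*

*(ii) $Z_\lambda(v)$ is the single reduced point $eP$.*

*Proof.* There are finitely many polytopes $\Pi(gv)$. Translate $v$ so that $\Pi(v)$ is as far from the origin as possible. Let $\lambda$ be its point nearest the origin. This point is rational, and we may assume it dominant by using the Weyl group. By convexity, $v\in W_\ge$.

For $l\in L(K)$, the polytope $\Pi(lv)$ lies in the set $\{\chi:(\chi,\lambda)\ge|\lambda|^2\}$. By our choice it contains a point of norm at most $|\lambda|$. The only such point in this set is $\lambda$. So $\lambda\in\Pi(lv)$, and hence $\lambda\in\Pi(lv_0)$. This proves (i).

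Next we claim:
$$\text{if }v'\in\{v,v_0\},\ g\in G(K)\text{ and }gv'\in W_\ge,\text{ then }g\in P.\tag{3}$$
Write $g=p_1wp_2$ by the Bruhat decomposition, with $p_i\in P$ and $w$ normalizing $T$. By (i), $\lambda\in\Pi(p_2v')$, so $w\lambda\in\Pi(wp_2v')$. Since $wp_2v'\in W_\ge$, we get $(w\lambda,\lambda)\ge|\lambda|^2$. Thus $w\lambda=\lambda$ and $w\in L$, which proves (3).

So $eP$ is the only point of $Z_\lambda(v)$. The tangent space there is
$$\{\xi\in\mathfrak g:\xi v\in W_\ge\}/\mathfrak g_{\ge0}.$$
Suppose that $\xi v\in W_\ge$ and that the lowest nonzero homogeneous component $\xi_0$ of $\xi$ has negative $\lambda$-weight. Taking lowest terms gives $\xi_0v_0=0$.

The vector $v_0$ is a Plücker vector, since its line is the limit of the line of $v$ under $\lambda$. So $\operatorname{ad}\xi_0$ preserves the subspaces of $\mathfrak g$ that define $v_0$. Hence so does
$$u=\sum_{i=0}^{2h-2}\frac{(\operatorname{ad}\xi_0)^i}{i!}.$$

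We claim that $u\in G(K)\subset\mathrm{GL}(\mathfrak g)$. The element $\xi_0$ lies in the span $\mathfrak n$ of the root spaces of some positive system. Heights of roots lie between $1-h$ and $h-1$, so $(\operatorname{ad}x)^{2h-1}=0$ for $x\in\mathfrak n$. The formula for $u$ therefore defines a morphism $\mathfrak n\to\mathrm{GL}(\mathfrak g)$ of the split forms over $\mathbb Z[1/(2h-2)!]$. Over $\mathbb Q$ it is the exponential and factors through the closed subscheme $G$. By flatness of $\mathfrak n$ it does so everywhere, as claimed.

Now $uv_0\in Kv_0$, so $u\in P$ by (3). But $u$ does not preserve the flag $(\mathfrak g_{\ge\beta})$, because $\operatorname{ad}\xi_0$ is nonzero and homogeneous of negative weight. This contradiction shows that the tangent space is zero. ∎

**Theorem B.** *Let $x=(E,\nabla)$ be a geometric point of $\mathcal X_G$. The HN filtration of $V=E(\mathfrak g)$, weighted by its slopes, is the filtration of a unique weighted reduction $(E_P,\lambda(x))$. Moreover $\delta(E_P)=\lambda(x)$. The point $x$ is semistable if and only if $(V,\nabla)$ is.*

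We call $E_P$ the *canonical reduction*. In §5 we check that it is the one defined in [HZ].

*Proof.* We may assume $G=G_{ad}$. Let $H$ be the HN filtration, with weights $a$. Choose $n>0$ so that all $n_j=n(a_j-a_{j+1})$ are integers, and form $W$. The line subbundle
$$\mathcal L=\bigotimes_j(\det H_j)^{\otimes n_j}\subset E(W)$$
is $\nabla$-stable and has degree $n\deg H=n|a|^2$. Trivialize $E$ over an algebraic closure $K$ of $k(C)$. Apply Lemma 2 to a generator $v$ of $\mathcal L_K$, obtaining $\lambda$ and $P$.

*The reduction.* The condition $\mathcal L\subset E_P(W_\ge)$ defines a closed subscheme of $(E/P)_{k(C)}$. Over $K$ it becomes $Z_\lambda(v)$, a reduced point, so it is a $k(C)$-rational point. By properness of $E/P$, this point extends to a reduction $E_P$ on $C$, and $\mathcal L\subset E_P(W_\ge)$.

*Compatibility.* Trivialize $E_P$, $\mathcal L$ and $\Omega$ étale locally near the generic point. A generator $v$ of $\mathcal L$ takes values in the constant subspace $W_\ge$, hence so does $dv$. Also $t\,dv+Av$ is a multiple of $v$. Therefore $Av\in W_\ge$. The vanishing of the tangent space in Lemma 2(ii) gives $A\in\operatorname{Lie}P$ generically, and hence everywhere.

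So $(E_P,\lambda/n)$ is a weighted reduction. Let $F$ be its filtration and $b$ its weights. We show that $|b|\le|a|$ and $\deg F\ge|a|^2$.

*The norm.* The largest $\lambda$-weight on $W$ is
$$\sum_jn_j\,n(b_1+\dots+b_j)=n^2(a,b).$$
It is at least $|\lambda|^2=n^2|b|^2$, because $W_\ge\ne0$. Thus $|b|\le|a|$.

*The degree.* Choose $e>0$ so that $e\lambda$ is a character of $L$. Regard $v_0^{\otimes e}$ as a vector in $W_=^{\otimes e}$ twisted by $-e\lambda$. By Lemma 2(i), the weight polytope of each of its $L$-translates contains $0$. By the Hilbert–Mumford criterion, some homogeneous $L$-invariant of positive degree does not vanish on it.

This gives a homogeneous polynomial $f$ on $W_=$, of some degree $m>0$, with
$$f(v_0)\neq0,\qquad f(ly)=(m\lambda)(l)\,f(y)\quad(l\in L).$$
We can take $f$ defined over $k$, since semi-invariants commute with field extension. Applying $f$ to $\mathcal L\to E_P(W_=)$ gives a nonzero map $\mathcal L^{\otimes m}\to E_P(m\lambda)$. By (2),
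$$\deg F=\tfrac1n\deg E_P(\lambda)\ge\tfrac1n\deg\mathcal L=|a|^2.$$

*Conclusion.* We have $2\deg F-|b|^2\ge|a|^2$, so $F=H$ by (1). Put $\lambda(x)=\lambda/n$. Uniqueness follows from (P).

For $\eta\in\mathfrak a_P$ near $\lambda(x)$, the pair $(E_P,\eta)$ is also a weighted reduction. By (1) and (2), the function $2(\delta(E_P),\eta)-|\eta|^2$ has a local maximum at $\lambda(x)$. Hence $\delta(E_P)=\lambda(x)$.

If $V$ is semistable, every filtration has degree at most $0$, so $x$ is semistable. Otherwise the canonical weighted reduction has degree $|a|^2>0$. ∎

## 4. The moduli space: proof of Theorem A(a)

We return to the base $S$. By Theorem B, the semistable locus is the preimage of $\mathcal X^{ss}_{\mathrm{GL}_N}$ under $E\mapsto E(\mathfrak g)$. It is open by (F2). Fixing the degree $d$ is an open and closed condition.

Put $\bar G=G_{ad}\times G_{ab}$. We show that both arrows in
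$$\mathcal X_G\longrightarrow\mathcal X_{\bar G}=\mathcal X_{G_{ad}}\times_{\mathbb A^1_S}\mathcal X_{G_{ab}}\longrightarrow\mathcal X_{\mathrm{GL}_N}\times_{\mathbb A^1_S}\mathcal X_{G_{ab}}\tag{4}$$
are adequately affine and of finite type, and remain so over open substacks of the target.

The quotient $\mathrm{GL}(\mathfrak g)/G_{ad}$ is affine over $S$ because $G_{ad}$ is reductive [A, §9]. By (F1), $\mathrm{Bun}_{G_{ad}}\to\mathrm{Bun}_{\mathrm{GL}_N}$ is affine of finite type. So $\mathcal X_{G_{ad}}$ and $\mathcal X_{\mathrm{GL}_N}$ are both affine of finite type over $\mathrm{Bun}_{\mathrm{GL}_N}\times\mathbb A^1$. The second arrow is therefore affine of finite type.

The kernel $\Gamma$ of the isogeny $G\to\bar G$ is the center of $G_{der}$. The primes dividing its order are at most $h$, so they are invertible on $S$. Thus $\operatorname{Lie}G=\operatorname{Lie}\bar G$, and the first arrow is a base change of $\mathrm{Bun}_G\to\mathrm{Bun}_{\bar G}$.

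Take a $\bar G$-bundle on $\rho:C_Y\to Y$. The étale sheaves $R^i\rho_*\Gamma$ are finite locally constant and commute with base change. The obstruction to lifting the bundle to $G$, locally on $Y$, is a section of $R^2\rho_*\Gamma$. It vanishes on an open and closed subscheme. There the isomorphism classes of lifts form a torsor under $R^1\rho_*\Gamma$, and each lift has automorphism group $\Gamma$. So the first arrow is a $\Gamma$-gerbe followed by a finite étale morphism. Both are of finite type and have exact pushforward.

Suppose now that $G_{ab}=\mathbb G_m^r$. Then $d$ determines degrees $d_1,\dots,d_r$, and $\mathcal X^{ss}_{G,d}$ is open and closed in the preimage under (4) of
$$\mathcal X^{ss}_{\mathrm{GL}_N,0}\times\prod_i\mathcal X_{\mathbb G_m,d_i}\qquad(\text{products over }\mathbb A^1_S).$$
Let $M$ be the product of the moduli spaces of these factors. It is quasi-projective by (F2). By (F3), the map $\varphi:\mathcal X^{ss}_{G,d}\to M$ is adequately affine, and $M_d=\operatorname{Spec}_M\varphi_*\mathcal O$ is an adequate moduli space of finite type. It is affine over $M$, hence quasi-projective over $\mathbb A^1_S$.

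In general, apply this over an étale cover of $S$ that splits $G_{ab}$. By (F3) the result descends to an algebraic space $M_d$, which is an adequate moduli space. If the cover is finite, quasi-projectivity descends as well, by taking the norm of an ample line bundle. ∎

*Remark.* An example in the style of Raynaud shows that global quasi-projectivity needs a hypothesis on $G_{ab}$. Let $S$ be a complex nodal cubic, $J$ an elliptic curve, $C=J\times S$ and $D=\emptyset$. Let $G$ be a rank two torus whose monodromy around the loop of $S$ is an element $u\in\mathrm{GL}_2(\mathbb Z)$ of infinite order. The locus $t=0$, $\nabla=0$ in $M_0$ is an abelian scheme with fiber $J^2$ and monodromy $u$. It has no relatively ample line bundle, since a polarized abelian variety has a finite automorphism group.

## 5. The stratification: proof of Theorem A(b)

Let $G$ be split. Put $\mathcal X=\mathcal X_G$, $\Theta=[\mathbb A^1/\mathbb G_m]$ and $\operatorname{Filt}(\mathcal X)=\operatorname{Map}(\Theta,\mathcal X)$. For $\mathcal U\subset\mathcal X$ open, $\operatorname{Filt}(\mathcal U)$ is the open substack of those $f$ with $f(0)\in\mathcal U$.

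Recall from [HL] that a *Θ-stratum* in $\mathcal U$ is an open and closed substack of $\operatorname{Filt}(\mathcal U)$ on which $f\mapsto f(1)$ is a closed immersion into $\mathcal U$. A well-ordered *Θ-stratification* is an increasing open cover $(\mathcal X_{\le c})$, indexed by a well-ordered set, with a Θ-stratum in each $\mathcal X_{\le c}$ whose complement is $\bigcup_{c'<c}\mathcal X_{\le c'}$.

The next lemma is the usual Rees construction (compare [HL], [He]). We include a proof valid in families.

**Lemma 3.** *We have $\operatorname{Filt}(\mathcal X)=\coprod_\eta\mathcal X_{P_\eta}$, where $\eta$ runs over the dominant cocharacters of $T$. The objects $f(1)$ and $f(0)$ are obtained by extension of structure group along $P_\eta\to G$ and $P_\eta\to L_\eta\to G$.*

*Proof.* Let $\mathcal E_\eta$ be the trivial $G$-bundle on $\operatorname{Spec}R[s]$, with $\mathbb G_m$ acting through $\eta$. Its equivariant automorphisms are the elements of $G(R[s])$ of the form $\eta(s)g\eta(s)^{-1}$. By the definition of $P_\eta$, they form the group $P_\eta(R)$.

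Let $\mathcal E$ be any equivariant $G$-bundle on $\operatorname{Spec}R[s]$. Étale locally on $R$, its fiber at $s=0$ is trivial, with action given by a cocharacter conjugate to a unique dominant $\eta$. The smooth affine $R[s]$-scheme $\operatorname{Isom}(\mathcal E_\eta,\mathcal E)$ then has an equivariant section modulo $s$. By smoothness and linear reductivity of $\mathbb G_m$, it lifts successively to equivariant sections modulo each $s^n$. These are graded ring maps to $R[s]/(s^n)$, and they stabilize in each degree. Hence $\mathcal E\cong\mathcal E_\eta$.

Thus a $G$-bundle on $C_Y\times\Theta$ is the same as a locally constant $\eta$ and a $P_\eta$-bundle on $C_Y$. The function $\eta$ comes from $Y$ because the fibers of $C$ are connected. The function $t$ comes from $Y$ because it is $\mathbb G_m$-invariant. Finally, an equivariant $t$-connection on $\mathcal E_\eta$ has matrix $\operatorname{Ad}(\eta(s))A$. This is regular at $s=0$ exactly when $A\in\operatorname{Lie}P_\eta\otimes\Omega(D)$. Setting $s=1$ and $s=0$ gives the last assertion. ∎

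Decompose $G_{ad}=\prod_{i\ge1}G_i$ into simple factors, and correspondingly write $\lambda=\sum\lambda_i$ and $V=\bigoplus V_i$. The HN filtration of $V$ is the direct sum of those of the $V_i$.

Fix a Weyl-invariant rational quadratic norm on $X_*(T)_{\mathbb Q}$. By Schur's lemma it has the form
$$\|\eta\|^2=\|\eta_0\|^2+\sum_{i\ge1}\gamma_i|\eta_i|^2,\qquad\gamma_i\in\mathbb Q_{>0},$$
where $\eta_0$ is the central component. For the existence statement alone, one may take all $\gamma_i=1$. Put
$$q(\lambda)=\sum_i|\lambda_i|^2/\gamma_i,\qquad q(x)=q(\lambda(x)),\qquad\mathcal X_{\le c}=\{x:q(x)\le c\}.$$
By Theorem B, $\mathcal X_{\le0}$ is the semistable locus.

Let $\Lambda$ be the set of all $\lambda(x)$. The numbers $\alpha(\lambda(x))$ are slopes of bundles of rank at most $N$, so $\Lambda$ lies in a lattice. Hence only finitely many $\lambda\in\Lambda$ have $q(\lambda)\le c$. In particular the index set $q(\Lambda)$ is well-ordered.

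For $\lambda\in\Lambda$, a *$\lambda$-flag* on $x$ is a collection of filtrations $F^i$ of the $V_i$ such that:

- the weights $b^i$ of $F^i$ are the eigenvalues of $\lambda$ on $\operatorname{Lie}G_i$;
- $\deg F^i_j=b^i_1+\dots+b^i_j$ for each step of $F^i$.

Then $\deg F^i=|b^i|^2=|\lambda_i|^2$. Applying (1) to each $V_i$ gives:

**(∗)** *If $x$ has a $\lambda$-flag, then $q(x)\ge q(\lambda)$. Equality holds if and only if the flag is the HN filtration.*

**Step 1: $\mathcal X_{\le c}$ is open.** Take $Y\to\mathcal X$ with $Y$ affine Noetherian. The $\lambda$-flags with flat quotients form a projective $Y$-scheme $Q_\lambda$, closed in a product of Quot schemes. Indeed, $\nabla$-stability of a subsheaf $F$ is the vanishing of the $\mathcal O$-linear map $F\to(V_i/F)\otimes\Omega(D)$, and nestedness is a similar closed condition.

The degrees of subsheaves of the fibers of $V$ are bounded above on $Y$, so only finitely many values $\lambda(y)$ occur. By (∗), the set $\{q>c\}\subset Y$ is the union of the images of the $Q_\lambda$, for those values $\lambda$ with $q(\lambda)>c$. It is therefore closed.

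**Step 2: the closed immersions.** Fix $\lambda\in\Lambda$, and put $c=q(\lambda)$ and $P=P_\lambda$. Let $\mathcal T_\lambda\subset\mathcal X_P$ be the open and closed substack where $\delta(E_P)=\lambda$. Its objects induce $\lambda$-flags, because a graded piece of weight $\beta$ then has slope $\beta$. Let $\mathcal S_\lambda\subset\mathcal T_\lambda$ be the preimage of $\mathcal X_{\le c}$.

We claim that $\mathcal S_\lambda\to\mathcal X_{\le c}$ is a closed immersion with image $\{x:\lambda(x)=\lambda\}$.

Suppose $Y$ maps to $\mathcal X_{\le c}$. By (∗), a nonempty geometric fiber of $Q_\lambda\to Y$ has a single point, the HN filtration. Its tangent space embeds in
$$\bigoplus_{i,j}\operatorname{Hom}_\nabla(H^i_j,V_i/H^i_j)=0.$$
So $Q_\lambda\to Y$ is proper, unramified and universally injective. It is thus a closed immersion.

The universal flag over $Q_\lambda$ consists of subbundles, as it does so on each fiber. By (P) and (F1), the condition that it come from a section of $E/P$ defines a closed subscheme $Q'_\lambda\subset Q_\lambda$. The resulting reduction is compatible with $\nabla$ by (P). It is canonical at every geometric point, so it lies in $\mathcal T_\lambda$ by Theorem B. Conversely, every family of reductions in $\mathcal S_\lambda$ gives such a flag. Hence $Q'_\lambda=Y\times_{\mathcal X}\mathcal S_\lambda$, which proves the claim.

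**Step 3: the Θ-strata.** Choose a cocharacter $\eta(\lambda)$ of $T$ which is a positive multiple of $\sum_i\lambda_i/\gamma_i$, with zero central component. Then $P_{\eta(\lambda)}=P$. By Lemma 3, $\mathcal T_\lambda$ is open and closed in $\operatorname{Filt}(\mathcal X)$.

For $f\in\mathcal T_\lambda$, the objects $f(0)$ and $f(1)$ carry $\lambda$-flags of subbundles with the same graded pieces. Such a flag is the HN filtration exactly when its graded pieces are semistable. By (∗), $f(0)\in\mathcal X_{\le c}$ if and only if $f(1)\in\mathcal X_{\le c}$. Therefore
$$\mathcal S_\lambda=\mathcal T_\lambda\cap\operatorname{Filt}(\mathcal X_{\le c}).$$
The finitely many $\mathcal S_\lambda$ with $q(\lambda)=c$ have disjoint images. So their union $\mathcal S_c$ is a Θ-stratum in $\mathcal X_{\le c}$ with image $\{q=c\}$. This gives a well-ordered Θ-stratification.

Each $\mathcal S_c$ with $c>0$ is a disjoint union of open and closed pieces, one for each numerical type of canonical reduction. For $f\in\mathcal S_c$, the objects $f(0)$ and $f(1)$ have the same type. Hence any well-ordering of the pieces refines our stratification to one with a single numerical type in each unstable stratum. This proves (b).

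**Step 4: comparison with the numerical invariant.** The invariant $\mu$ of [HZ] is the weight of the determinant of cohomology of the adjoint bundle, divided by the norm. Take $f=(E_P,\eta)$ with $\eta\ne0$, and let $F^i$ be the induced filtrations, with weights $b^i$. By Riemann–Roch, the weight is $\sum_\beta\beta\,\chi(\mathrm{gr}_\beta V)=\sum_i\deg F^i$.

Suppose $x=f(1)$ is unstable, and let $a^i$ be the HN weights of $V_i$. By Lemma 1 and Cauchy–Schwarz,
$$\mu(f)\,\|\eta\|=\sum_i\deg F^i\le\sum_i(a^i,b^i)\le\sqrt{q(x)}\,\|\eta\|.$$
Equality holds exactly when $\eta_0=0$, the $b^i$ are a common positive multiple of the $a^i/\gamma_i$, and each $F^i$ has the same subbundles as the HN filtration. By (P), this means that $E_P$ is the canonical reduction and $\eta$ is a positive multiple of $\eta(\lambda(x))$.

So $\mu$ has a unique maximizer up to scaling, with value $\sqrt{q(x)}$, and the strata $\mathcal S_c$ consist of these maximizers. Thus $\mu$ defines the stratification $(\mathcal S_c)$, and our canonical reduction is that of [HZ]. ∎

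## 6. Properness and smoothness

This section is not needed for Theorem A. It recovers the other two theorems of [HZ].

### The Hodge–Hitchin morphism

As in [HZ, §5], let $G$ be split and $S$ an $\mathbb F_p$-scheme. Let $(C',D')$ be the Frobenius twist of $(C,D)$. The Hitchin base $\mathcal B$ parametrizes graded algebra maps
$$\mathcal O(\operatorname{Lie}G)^G\to\bigoplus_mH^0\big(C'_Y,\Omega_{C'}(D')^{\otimes m}\big).$$
It is affine over $S$ by (F1).

The $p$-curvature $\Psi$ is a section of $E(\operatorname{Lie}G)\otimes\Omega(D)^{\otimes p}$. Away from $D$, choose an étale coordinate with dual derivation $\partial$, and write $\nabla_\partial=t\partial+A$. Then $\Psi$ is given by $\psi=(t\partial+A)^p$.

**Theorem C** ([HZ, Theorem 2]). *The invariants of $\Psi$ define a proper morphism $M_d\to\mathcal B\times_S\mathbb A^1_S$.*

The existence argument is in the spirit of Laszlo–Pauly [LP] and Chen–Zhu. The properness argument uses Lemma 2 and the optimal points of Moy–Prasad [MP]. It does not assume properness of the Hitchin morphism.

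*Proof.* **Existence.** Let $f$ be a homogeneous invariant. Since $\psi$ commutes with $t\partial+A$,
$$t\,\partial f(\psi)=-df_\psi([A,\psi])=0.$$
This identity also holds with $t$ an indeterminate, so we may cancel $t$. Thus $f(\Psi)$ is horizontal for the Cartier connection on the schematically dense complement of $D$. By Cartier descent it comes from $C'$. The resulting map $\mathcal X^{ss}_{G,d}\to\mathcal B\times\mathbb A^1$ factors through $M_d$.

**Set-up for properness.** We use the valuative criterion, allowing finite extensions of the fraction field. Let $R$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Let $(E,\nabla)$ be semistable on $C_K$, and suppose its image in $\mathcal B\times\mathbb A^1$ extends over $R$.

By the theorem of Steinberg and Borel–Springer, a $G$-bundle on a curve over an algebraically closed field is generically trivial. So we may assume that $E$ is trivial over $K(C)$. Let $O\subset K(C)$ be the local ring of $C_R$ at the generic point of the special fiber. It has uniformizer $\pi$; let $\kappa$ be its residue field. Choose an étale coordinate there. Then $A\in\operatorname{Lie}G\otimes K(C)$, and $f(\psi)\in O$ for all invariants $f$.

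**Making $A$ integral.** Write $A=\sum A_\alpha$, where $\alpha$ runs over the roots and $0$. For $\eta\in X_*(T)_{\mathbb Q}$ put
$$r(A,\eta)=\min\Big(0,\ \min_\alpha\big(\operatorname{val}A_\alpha+\alpha(\eta)\big)\Big).$$
Maximizing over $\eta$ is a linear program with integer data, whose matrix is a submatrix of a fixed one. So the maximum is attained, and its denominator is bounded in terms of $G$. We may therefore choose the trivialization over $K(C)$ and $\eta$ so that $r=r(A,\eta)$ is as large as possible.

Take $n$ with $n\eta$ integral, adjoin $\pi^{1/n}$ to $R$, and put $\tau=(n\eta)(\pi^{1/n})$. Then $\tau\cdot A=\sum\pi^{\alpha(\eta)}A_\alpha$. We claim that $r=0$, so that $\tau\cdot A$ is integral.

Suppose $r<0$. Let $B\ne0$ be the reduction of $\pi^{-r}(\tau\cdot A)$ in $\operatorname{Lie}G\otimes\kappa$. The element
$$\pi^{-pr}\operatorname{Ad}(\tau)\psi=\big(\pi^{-r}t\partial+\pi^{-r}(\tau\cdot A)\big)^p$$
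reduces to $B^{[p]}$. So all homogeneous invariants of positive degree vanish on $B^{[p]}$, and $B$ is nilpotent.

In particular, $B$ lies in the summand $\mathfrak g$ of $\operatorname{Lie}G=\mathfrak g\oplus\operatorname{Lie}G_{ab}$. Over $\bar\kappa$ it is conjugate into the span of the positive root spaces. Apply Lemma 2 with $W=\mathfrak g$. Part (i) shows that $\lambda\ne0$, and part (ii) shows that $Z_\lambda(B)$ is a $\kappa$-point.

Write this point in Bruhat coordinates as $uwP_\lambda$, where $u=\prod x_\alpha(y_\alpha)$ is a product of root elements with $y_\alpha\in\kappa$. The group scheme $\mu_n$, acting through $n\eta$, scales $B$ and so fixes the point. Hence $y_\alpha=0$ unless $\alpha(\eta)\in\mathbb Z$.

Lift the nonzero $y_\alpha$ to the original ring $O$ to obtain $\tilde u\in G(O)$. Then $g=\tau^{-1}\tilde u^{-1}\tau$ is defined over the original field $K(C)$. The element $\tau\cdot(g\cdot A)=\tilde u^{-1}\cdot(\tau\cdot A)$ has valuation $r$ and leading term $\operatorname{Ad}(u^{-1})B$, since the derivative term is integral. All weights $\alpha$ of this leading term satisfy $\alpha(w\lambda)>0$. Thus $r(g\cdot A,\eta+\varepsilon w\lambda)>r$ for small rational $\varepsilon>0$. This contradicts maximality and proves the claim.

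**Extension.** The integral trivialization extends $(E,\nabla)$ to the complement of finitely many closed points of the regular surface $C_R$. Embed $G$ in a general linear group. The associated vector bundle extends to $C_R$ as a reflexive, hence locally free, sheaf. The $G$-structure and then $\nabla$ extend too, because they are sections of affine morphisms.

Finally we use semistable reduction [AHH, Theorem 6.5]. It applies to a stack with affine diagonal, locally of finite type over a Noetherian base, with a well-ordered Θ-stratification. It says that if an $R$-point has semistable generic fiber, then after a finite extension of $K$ this fiber extends to a semistable point over a discrete valuation ring dominating $R$. Applying it over $R$, with Theorem A(b), finishes the proof. ∎

### Smoothness

**Theorem D** ([HZ, §4.5]). *Let $S$ and $G$ be as in §1. If all fibers of $D$ are nonempty, then $\mathcal X_G^{ss}\to\mathbb A^1_S$ is smooth.*

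*Proof.* At a semistable geometric point put $U=E(\operatorname{Lie}G)$. It is the sum of $V$ and a trivial $t$-connection, so it is semistable of degree $0$ by Theorem B.

Along a small extension of Artin rings, $E$ always lifts. The obstruction to lifting $\nabla$ lies in $H^1(U\otimes\Omega(D))$. Changing the lift of $E$ by a class in $H^1(U)$ changes the obstruction by its image under $\nabla$. So it suffices to show that $H^1(U)\to H^1(U\otimes\Omega(D))$ is onto.

By Serre duality and the residue theorem, the cokernel is dual to the space of horizontal sections of $U^\vee$ that vanish on $D$. A nonzero such section would span a $\nabla$-stable line subbundle of positive degree. This contradicts the semistability of $U^\vee$. ∎
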